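\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\QF}{QF}
\DeclareMathOperator{\Form}{Form}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\sph}{\mathbb S}
\newcommand{\GG}{\mathbb G}
\newcommand{\mm}{\mathfrak m}
\newcommand{\DR}{\mathscr D_R}
\newcommand{\op}{\mathrm{op}}

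\title{Homogeneous forms classify coherent products on quotient ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F=R/I$ be a regular quotient of an even $E_2$-ring spectrum. We classify the $A_\infty$-structures on $F$ by a tower of torsors, whose $m$-th stage is governed by the forms of degree $m$ on $I/I^2$. The quadratic stage extends the theorem of Jeanneret and W\"uthrich on equivalence classes of products. Their description of the set of all products needs a correction, which we supply. We then classify the products and the $A_\infty$-structures on $2$-periodic Morava $K$-theory over the sphere spectrum. We also show that $K(n)$ has uncountably many inequivalent $A_\infty$-structures for $n\geq2$. This contradicts a published uniqueness theorem.
\end{abstract}

\maketitle

\section{Introduction}

Many of the spectra used in chromatic homotopy theory arise from a structured ring spectrum $R$ with even coefficients by killing an ideal $I\subseteq R_*$ generated by a regular sequence. Such a regular quotient $F=R/I$ usually carries many multiplications.

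Jeanneret and W\"uthrich \cite{jw} studied the products on $F$, that is, the monoid structures in the homotopy category $\DR$ of $R$-modules. They assume that $R$ is $E_\infty$ and that $R_*$ is a domain, and they put $V=I/I^2[1]$. Their main theorem says that the bilinear forms $\Bil(V)$ act freely and transitively on the products, and that the quadratic forms $\QF(V)$ do so on the equivalence classes of products.

The purpose of this article is to extend the classification to every level of associativity and to every even $E_2$-ring and, for Morava $K$-theories, to the sphere spectrum as ground ring.

\smallskip

We now describe the results. Call an $A_m$-structure \emph{extendable} if it underlies an $A_{m+1}$-structure. Let $X_m(F)$ be the set of equivalence classes of extendable $A_m$-structures on the $R$-module $F$, and let $X_1(F)$ be a point. Thus $X_2(F)$ is the set of equivalence classes of products. Likewise $X_\infty(F)$ is the set of equivalence classes of $A_\infty$-algebras over $R$ with coefficients $R_*/I$.

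If $(x_1,x_2,\ldots)$ is a regular sequence generating $I$, let $\Form^m(V)$ be the group of possibly infinite sums
\[
\sum_{|\alpha|=m}c_\alpha q^\alpha,\qquad c_\alpha\in F_*,\quad |c_\alpha|=\sum_i\alpha_i(|x_i|+2)-2,
\]
where $q^\alpha=q_1^{\alpha_1}q_2^{\alpha_2}\cdots$. These are the homogeneous forms of degree $m$ on $V$, and $\Form^2(V)=\QF(V)$.

\begin{thmi}\label{main}
Let $R$ be an even $E_2$-ring spectrum and $F=R/I$ a regular quotient.
\begin{enumerate}
\item For each $m\geq2$, the map $X_m(F)\to X_{m-1}(F)$ is surjective. The group $\Form^m(V)$ acts naturally on its fibres, freely and transitively.
\item The map $X_\infty(F)\to\lim_mX_m(F)$ is a bijection.
\end{enumerate}
\end{thmi}

The ring $R_*$ may have zero divisors. The $E_2$-structure is what makes the category of $R$-modules monoidal, so it is the natural hypothesis for the problem.

The assertion of \cite{jw} about bilinear forms turns out to be false in general. The correct statement involves a group $U_4$ of automorphisms of $F$. It has a complete filtration whose quotients are the groups of degree zero alternating forms $\Lambda^jV\to F_*$, for $j=4,6,8,\ldots$.

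\begin{thmi}\label{strict}
For $R$ and $F$ as in Theorem \ref{main}, the group $U_4$ acts freely on the set $\Prod_R(F)$ of products. The group $\Bil(V)$ acts freely and transitively on $\Prod_R(F)/U_4$. The action of $\Bil(V)$ on $\Prod_R(F)$ defined in \cite{jw} is transitive if and only if $U_4$ is trivial.
\end{thmi}

For example, transitivity fails for $2$-periodic Morava $K$-theory $K_n$ over $E_n$ whenever $n\geq4$.

The classification of the products on $K_n$ over the sphere $\sph$ is posed as an open problem at the end of \cite{jw}. We solve it for the products which have the usual coefficient ring, at every level of associativity. A ring spectrum whose coefficients form a graded field is a wedge of suspensions of some $K(n)$ \cite[Prop.~1.8]{hs}, and we call $n$ its height. For a formal group $\Gamma$ of finite height over a finite field $k$, let $E(k,\Gamma)$ be the Lubin--Tate spectrum and $\mm$ its maximal ideal.

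\begin{thmi}\label{sphere}
Let $k$ be a finite field of characteristic $p$, let $0<n<\infty$ and let $2\leq m\leq\infty$. Restriction of scalars is a bijection from
\[
\coprod_{(k,\Gamma)}X_m\bigl(E(k,\Gamma)/\mm\bigr)\big/\Aut(k,\Gamma)
\]
to the set of equivalence classes of extendable $A_m$-ring spectra $K$ of height $n$ with $K_*\cong k[u^{\pm1}]$, $|u|=2$. Here $(k,\Gamma)$ runs through the isomorphism classes of pairs of height $n$. The automorphism group of $K$ as a homotopy ring spectrum is the stabilizer of its class in $X_2$.
\end{thmi}

No orientation or commutativity of $K$ is assumed. At odd primes the answer for products is purely algebraic.

\begin{cori}\label{triples}
For $p$ odd, the ring spectra of height $n$ with coefficients $k[u^{\pm1}]$ are classified by the isomorphism classes of triples $(k,\Gamma,q)$. Here $\Gamma$ has height $n$, and $q$ is a quadratic form on the $k$-vector space $\mm_0/\mm_0^2$ with values in the dual of the Lie algebra of $\Gamma$.
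\end{cori}

The stabilizer group has finite rank, whereas for $n\geq2$ the spaces $\Form^m(V)$ have unbounded dimension. This has the following consequence.

\begin{thmi}\label{count}
Let $p$ be any prime.
\begin{enumerate}
\item For $n\geq2$, each of the spectra $K(n)$ and $K_n$ carries $2^{\aleph_0}$ pairwise inequivalent $A_\infty$-structures over $\sph$.
\item For $p$ odd, $K_1$ carries infinitely many.
\end{enumerate}
\end{thmi}

Angeltveit conjectured that $K_n$ has only finitely many such structures \cite[Conj.~7.1]{a11}. Theorem \ref{count} disproves this for all $(n,p)\neq(1,2)$. For $n\geq2$ it also contradicts the first main theorem of \cite{a11}, which asserts that the $A_\infty$-structure on $K(n)$ is unique; see Remark \ref{conflict}. We neither prove nor disprove that assertion for $K(1)$.

\subsection*{Relation to other work}
Products on regular quotients were constructed by Strickland \cite{str}. The obstruction theory for $A_\infty$-structures is due to Robinson \cite{rob}. Angeltveit \cite{a08} proved that every product on a regular quotient of an even $E_\infty$-ring extends to an $A_\infty$-structure. Hahn and Wilson \cite{hw} obtained the existence of $A_\infty$-structures over even $E_2$-rings.

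The tower of moduli spaces that we use comes from \cite{a11}, where it is computed for $K(n)$ over $MU$ and $\widehat E(n)$. For $E_\infty$-rings, the stages $m\geq3$ of Theorem \ref{main} are a general form of that computation. The comparison of Hochschild cohomology over $R$ and over $\sph$ is from \cite[\S6]{a08}. Power series were used by Lazarev \cite{laz} to classify two-cell $A_\infty$-algebras. The successive approximations in Section \ref{products} follow the familiar pattern for Drinfeld twists.

The proofs in \cite{jw} rest on the formula \cite[Thm.~3.9]{a08}, \cite[Lemma~4.3]{jw}, which Theorem \ref{strict} shows to be incorrect. We do not use it.

\subsection*{Notation and conventions}
For an $E_2$-ring $R$, left $R$-modules form a stable monoidal $\infty$-category \cite[\S7.1.2]{ha}. Until the end of Section \ref{coherent}, the symbol $\wedge$ denotes its monoidal product. An $R$-ring is a monoid in $\DR$, and a ring spectrum is an $\sph$-ring.

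An $A_m$-structure means a non-unital $A_m$-algebra structure \cite[\S4.1.4]{ha} whose multiplication has the given map $\eta\colon R\to F$ as a homotopy unit. For $m=\infty$ this gives the usual equivalence classes of unital algebras \cite[\S5.4.3]{ha}. Two structures are \emph{homotopic} if they lie in the same component of the space of structures on $F$. They are \emph{equivalent} if they become homotopic after transport along an automorphism of $F$.

\section{Recollection}\label{recollection}

\subsection{Regular quotients}
Let $R$ be an even $E_2$-ring. By a \emph{cell module} we mean the colimit $X$ of a sequence $0=X^{(-1)}\to X^{(0)}\to\cdots$ in which $X^{(j)}/X^{(j-1)}$ is free on generators of degree $\equiv j \bmod 2$. The groups $L_j(X)=\pi_*(X^{(j)}/X^{(j-1)})$ form a complex of free $R_*$-modules. A smash product of cell modules is a cell module, and $L(X\wedge X')=L(X)\otimes_{R_*}L(X')$.

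Let $(x_1,x_2,\ldots)$ be a finite or infinite regular sequence generating $I$. Put $F_N=R/x_1\wedge\cdots\wedge R/x_N$ and $F=\operatorname{colim}F_N$. Then $L(F)$ is the Koszul resolution of $R_*/I$. Hence $F_*=R_*/I$, and $L(F)\otimes_{R_*}F_*$ is the exterior algebra $\Lambda=\Lambda(V)$, with zero differential.

Any $R$-ring $F'$ whose unit induces $R_*/I\cong F'_*$ is equivalent to $F$ as a module under $R$. Indeed, its unit extends over each $R/x_i$, and multiplying these extensions gives compatible maps $F_N\to F'$.

\subsection{Exterior algebras}\label{ext}
Let $\epsilon\colon\Lambda\to F_*$ be the augmentation. Let $\Omega^s=\Hom_{F_*}(\Lambda^{\otimes s},F_*)$ be the cobar complex, with differential $\partial$. It is the product of subcomplexes $\Omega_j$, where the \emph{weight} $j$ is the total exterior degree. Since $F_*$ is even, a cochain of weight $j$ has degree $\equiv j\bmod2$.

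By the standard computation of $\Ext_\Lambda(F_*,F_*)$,
\begin{equation}\label{koszul}
H^s(\Omega_j)=0\ \text{ for }j\neq s,\qquad H^s(\Omega_s)=\Hom_{F_*}(\Gamma^sV,F_*).
\end{equation}
Here $\Gamma^sV\subseteq V^{\otimes s}$ denotes the symmetric tensors, and the isomorphism is given by restriction. The homomorphisms $\Gamma^mV\to F_*$ which raise degree by $m-2$ constitute $\Form^m(V)$.

\subsection{Obstruction theory}\label{obstruction}
Let $F$ be a spectrum or an $R$-module, with a product $\mu$. The groups $C^{s,t}=[\Sigma^tF^{\wedge s},F]$ carry the Hochschild differential
\[
\delta f=\mu(1\wedge f)+\sum_{i=1}^s(-1)^if(1^{i-1}\wedge\mu\wedge1^{s-i})+(-1)^{s+1}\mu(f\wedge1).
\]
We denote the cohomology by $H^{s,t}$.

Consider the space of $A_m$-structures on $F$ whose multiplication is homotopic to $\mu$. Let $N_m$ be its homotopy quotient by the identity component $\Aut_1(F)$ of the automorphism space of $F$, and let $N_1=B\Aut_1(F)$. Then $\pi_0N_m$ is the set of homotopy classes of such structures, and $N_\infty=\lim N_m$. Write $\Phi_m$ for a fibre of $N_m\to N_{m-1}$, with $\Phi_1=N_1$. Write $\mathcal K_m\cong D^{m-2}$ for the associahedron.

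We use the following facts from \cite{rob}, \cite[\S3]{a08} and \cite[\S2]{a11}.
\begin{itemize}
\item[(O1)] For $m\geq3$, a point $a\in N_{m-1}$ determines a map $\partial\mathcal K_m\to\Map(F^{\wedge m},F)$, and hence a class $o(a)\in C^{m,m-3}$. The fibre $\Phi_m$ is the space of extensions of this map over $\mathcal K_m$. It is non-empty if and only if $o(a)=0$. In that case $\pi_0\Phi_m$ is a $C^{m,m-2}$-torsor, and $\pi_i\Phi_m=C^{m,m-2+i}$ for $i\geq1$. The last formula also holds for the connected space $\Phi_2$ and, when $i\geq2$, for the simply connected space $\Phi_1$.
\item[(O2)] For $m\geq3$, $a\in N_m$ and $c\in C^{m,m-2}$, we have $\delta o(a)=0$ and $o(a+c)=o(a)\pm\delta c$.
\item[(O3)] The composite $\pi_i\Phi_m\to\pi_iN_m\to\pi_{i-1}\Phi_{m+1}$ is $\pm\delta$. For $i=1$, this means that $c\in\pi_1\Phi_m$ translates $\pi_0\Phi_{m+1}$ by $\pm\delta c$.
\end{itemize}
These facts do not use a symmetry of $\wedge$. For (O1) in a general monoidal $\infty$-category, see \cite[Thm.~4.1.6.8]{ha} and also \cite{wil}. The formulas involving $\delta$ come from the $m+2$ facets of $\mathcal K_{m+1}$ of the form $\mathcal K_m\times\mathcal K_2$. The identity $\delta o(a)=0$ holds because $a$ defines a map on the sphere $\partial\mathcal K_{m+2}$ outside the $m+3$ facets of the form $\mathcal K_{m+1}\times\mathcal K_2$. All of this is natural under restriction of scalars.

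\subsection{Lubin--Tate spectra}\label{lt}
Let $E_n=E(\F_{p^n},\Gamma_n)$, where $\Gamma_n$ is the Honda formal group, and let $\GG=\Aut(\F_{p^n},\Gamma_n)$. We consider two types of $E_\infty$-rings $R$ with an action of a group $G$.
\begin{itemize}
\item[(a)] $R=E(k,\Gamma)$ with $k$ finite, and $G=\Aut(k,\Gamma)$. The $E_\infty$-equivalences between such spectra correspond to the isomorphisms of pairs \cite[\S7]{gh}.
\item[(b)] $R=\widehat E(n)$, the homotopy fixed points of $\F_{p^n}^\times\rtimes\Gal(\F_{p^n}/\F_p)$ on $E_n$ \cite[\S5.4]{rog}. Here $G$ is the central subgroup $1+p\Z_p$ of $\GG$.
\end{itemize}
In both cases $R$ is Landweber exact, and $\mm=(p,v_1,\ldots,v_{n-1})$ is generated by a regular sequence. The quotient $K=R/\mm$ is $K_n$ in case (a) and $K(n)$ in case (b). We need two standard facts.
\begin{itemize}
\item[(L1)] Let $R'$ have the same type and height as $R$. The ring $K_*\otimes_{R_*}\pi_*(R\wedge_\sph R')$ classifies the strict isomorphisms between the formal group laws over $R_*/\mm$ and $R'_*/\mm'$. It is a countable union of finite \'etale $K_*$-algebras. In case (b), its graded $K_*$-algebra maps to $K_*$ correspond to the automorphisms $[a]$ with $a\in1+p\Z_p$ \cite[Ch.~6 and App.~A2]{rav}.
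\item[(L2)] The $\GG$-module $\pi_*(E_n\wedge_\sph E_n/\mm)$, with $\GG$ acting on the first factor, is the coinduced module of continuous functions $\GG\to(E_n)_*/\mm$. It is killed by $\mm$, and its invariants are $\pi_*(E_n/\mm)$ \cite{hov}.
\end{itemize}

\section{The filtration by cells}\label{cells}

In this section we compute the maps $F^{\wedge s}\to F$ up to a filtration, for a regular quotient $F$ of an even $E_2$-ring $R$.

A \emph{pairing} is a map $\nu\colon F\wedge F\to F$ with $\nu(\eta\wedge\eta)=\eta$. An endomorphism $h$ of $F$ is \emph{unital} if $h\eta=\eta$; it is then an equivalence. For a cell module $X$, let $\Fil^j\subseteq F_R^*(X)$ consist of the maps which are null on $X^{(j-1)}$.

\begin{prop}\label{symbol}
The module $F$ admits a pairing. Moreover, the following hold for $X=F^{\wedge s}$.
\begin{enumerate}
\item The filtration of $F_R^*(X)$ is complete and Hausdorff. Restriction to the cells of filtration $j$ gives an isomorphism $\sigma\colon\Fil^j/\Fil^{j+1}\to\Omega^s_j$, which we call the \emph{symbol}.
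\item Let $f\in\Fil^j$, and let $g$ be a smash product of pairings and unital endomorphisms, with target $X$. Then $fg\in\Fil^j$ and $\sigma(fg)=\sigma(f)\bar g$. Here $\bar g$ is the corresponding tensor product of multiplication maps and identity maps of $\Lambda$.
\item Let $f\in\Fil^j$, let $h$ be unital and let $\nu$ be a pairing. Then $hf$, $\nu(f\wedge h)$ and $\nu(h\wedge f)$ lie in $\Fil^j$. Their symbols are $\sigma(f)$, $\sigma(f)\otimes\epsilon$ and $\epsilon\otimes\sigma(f)$.
\end{enumerate}
\end{prop}

The following lemma replaces both the commutativity of $\wedge$ and the assumption that $R_*$ is a domain.

\begin{lem}\label{null}
For each $i$, the map $x_i\wedge1\colon\Sigma^{|x_i|}F\to F$ is null.
\end{lem}

\begin{proof}
Let $x,y\in R_*$, and regard $x\colon\Sigma^{|x|}R\to R$ as an object of the $\infty$-category of arrows. A self-map of this object of degree $|y|$ is determined up to homotopy by its two components, because $R_{|x|+|y|+1}=0$. The self-maps $y\wedge1$ and $1\wedge y$ both have components $(y,y)$. Hence $y\wedge1=1\wedge y$ on the cofibre $R/x$.

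For $y=x$, the map with components $(x,x)$ factors through the identity arrow of $\Sigma^{|x|}R$, whose cofibre is zero. Hence $x\wedge1$ is null on $R/x$.

Now write $F=R/x_1\wedge\cdots\wedge R/x_i\wedge F'$. We can move $x_i$ past the first $i-1$ factors, and it is null on the next one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{symbol}]
By Lemma \ref{null}, we have $R/x_i\wedge F\simeq F\vee\Sigma^{|x_i|+1}F$. Composing the retractions $R/x_i\wedge F\to F$ gives compatible maps $F_N\wedge F\to F$, and hence a pairing $\nu$.

(1) The splitting respects the filtration of $R/x_i$. By induction on the number of factors, $Z^{(j-1)}\wedge F\to Z^{(j)}\wedge F$ is split injective for every finite smash product $Z$ of modules $R/x_i$. Passing to the colimit, we find that $X^{(j-1)}\wedge F\to X^{(j)}\wedge F$ is injective on homotopy groups.

It follows that the attaching map $a\in\pi_*X^{(j-1)}$ of a cell of filtration $j$ satisfies $a\wedge\eta=0$. For any map $f\colon X^{(j-1)}\to F$, of any degree, we obtain $fa=\nu(f\wedge1)(a\wedge\eta)=0$. Thus $f$ extends over $X^{(j)}$, and we have exact sequences
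\[
0\to\Hom_{R_*}(L_j(X),F_*)\to F_R^*(X^{(j)})\to F_R^*(X^{(j-1)})\to0.
\]
The Milnor sequence gives $F_R^*(X)=\lim F_R^*(X^{(j)})$, which proves (1).

(2) We first show that a map $g\colon Z\to F$ of degree zero from a cell module is homotopic to a filtered map. The cellular complex of $F/F^{(j)}$ has homology only in filtration $j+1$. So $\pi_*(F/F^{(j)})$ is concentrated in degrees $\equiv j+1 \bmod 2$, and $[Z^{(j)}/Z^{(j-1)},F/F^{(j)}]=0$. This group contains the obstruction to compressing $g|Z^{(j)}$ into $F^{(j)}$, compatibly with a given compression of $g|Z^{(j-1)}$. The claim follows by induction.

A filtered pairing induces a chain map $L(F)\otimes L(F)\to L(F)$ which lifts the multiplication of $F_*$. Since $L(F)$ is a resolution, this map is chain homotopic to the exterior product. The differentials vanish modulo $I$, so the two maps agree modulo $I$. In the same way, a filtered unital endomorphism induces the identity of $\Lambda$. This gives (2).

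(3) The map $f$ factors through $X/X^{(j-1)}$, so $\nu(f\wedge h)$ factors through $(X/X^{(j-1)})\wedge F$. The lowest cells of this module lie in filtration $j$ and form $L_j(X)\otimes L_0(F)$. On them the map is $\sigma(f)$. The other two cases are similar.
\end{proof}

The proof of (2) also shows that filtration and symbols do not depend on the regular sequence, if $\Lambda$ is identified with $\operatorname{Tor}^{R_*}(F_*,F_*)$. In particular, they are natural for equivalences of $E_2$-rings.

\begin{cor}\label{hh}
For any product on $F$, we have $H^{s,t}=0$ if $s+t$ is odd, and $H^{m,m-2}\cong\Form^m(V)$ naturally.
\end{cor}

\begin{proof}
By Proposition \ref{symbol}, $C^{*,t}$ is a complete filtered complex whose graded pieces are the parts of degree $t$ of the $\Omega_j$. They vanish unless $j\equiv t\bmod2$. By \eqref{koszul}, their cohomology lies in cohomological degrees $s\equiv t \bmod 2$, and in degree $s$ only the weight $s$ contributes. So the spectral sequence of the filtration collapses, and completeness gives the result.
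\end{proof}

\section{Classification of products}\label{products}

We now prove Theorem \ref{strict} and the case $m=2$ of Theorem \ref{main}. All maps in this section have degree zero, so only even weights occur.

For even $j\geq2$, let $U_j=1+\Fil^j\subseteq F_R^0(F)$. These sets are groups under composition, and $U_j/U_{j+2}$ is the group of degree zero homomorphisms $\Lambda^jV\to F_*$. The group $U_2$ consists of all unital endomorphisms. It acts on products by $f\cdot\mu=f\mu(f^{-1}\wedge f^{-1})$, and its orbits are the equivalence classes.

If $\mu$ and $\mu'$ are products, then $\mu'-\mu\in\Fil^2$. By unitality, its symbol vanishes on $\Lambda^2V\otimes1$ and on $1\otimes\Lambda^2V$. It is therefore a bilinear form $b(\mu,\mu')\in\Bil(V)$. Clearly $b(\mu,\mu'')=b(\mu,\mu')+b(\mu',\mu'')$.

\begin{thm}\label{prod}
The set $\Prod_R(F)$ is non-empty, and $U_2$ acts freely on it. Let $\mu$ be a product.
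\begin{enumerate}
\item Every bilinear form equals $b(\mu,\mu')$ for some product $\mu'$.
\item We have $b(\mu,\mu')=0$ if and only if $\mu'\in U_4\cdot\mu$.
\item The form $b(\mu,\mu')$ is alternating if and only if $\mu'\in U_2\cdot\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: associativity.} For a pairing $\nu$, let $\Ass(\nu)=\nu(\nu\wedge1)-\nu(1\wedge\nu)$. This map lies in $\Fil^2$. Suppose that $\nu'=\nu+h$ with $h\in\Fil^j$, $j\geq2$. Then
\[
\Ass(\nu')-\Ass(\nu)=h(\nu'\wedge1)+\nu(h\wedge1)-h(1\wedge\nu')-\nu(1\wedge h).
\]
By Proposition \ref{symbol}, this difference lies in $\Fil^j$ and
\begin{equation}\label{dass}
\sigma\bigl(\Ass(\nu')-\Ass(\nu)\bigr)=-\partial\sigma(h).
\end{equation}
Furthermore, $a=\Ass(\nu)$ satisfies the identity
\[
\nu(1\wedge a)-a(\nu\wedge1\wedge1)+a(1\wedge\nu\wedge1)-a(1\wedge1\wedge\nu)+\nu(a\wedge1)=0.
\]
So if $a\in\Fil^j$, then $\sigma(a)$ is a $3$-cocycle of weight $j$. As $j$ is even, it is a coboundary by \eqref{koszul}. By \eqref{dass}, we can change $\nu$ by an element of $\Fil^j$ so that its associator lies in $\Fil^{j+2}$. Iterating and using completeness, we obtain an associative pairing $\mu'$ congruent to $\nu$ modulo $\Fil^j$.

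Such a $\mu'$ is a product. Indeed, $\mu'(\eta\wedge1)$ and $\mu'(1\wedge\eta)$ are idempotent equivalences, so they are the identity. This proves existence.

For (1), extend $\beta\in\Bil(V)$ by zero to a $2$-cochain of weight $2$. It is a cocycle, since there are no non-zero normalized $3$-cochains of weight $2$. Choose $h\in\Fil^2$ with symbol $\beta$. Then $\Ass(\mu+h)\in\Fil^4$ by \eqref{dass}. Hence there is a product $\mu'$ congruent to $\mu+h$ modulo $\Fil^4$, and $b(\mu,\mu')=\beta$.

\emph{Step 2: the action.} For $f=1+g\in U_j$ we have
\[
(f\cdot\mu-\mu)(f\wedge f)=g\mu-\mu(g\wedge f)-\mu(1\wedge g).
\]
Hence $f\cdot\mu-\mu\in\Fil^j$, and
\begin{equation}\label{gauge}
\sigma(f\cdot\mu-\mu)=-\partial\sigma(g).
\end{equation}
By \eqref{koszul}, $\partial$ is injective on $\Omega^1_j$ for $j\geq2$. So the action is free. For $j=2$, the right-hand side of \eqref{gauge} runs through all alternating bilinear forms. Equation \eqref{gauge} also gives the ``if'' parts of (2) and (3).

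\emph{Step 3: the converse.} Let $\mu'$ be a product with $\mu'-\mu\in\Fil^j$ and $j\geq4$. By \eqref{dass}, $\sigma(\mu'-\mu)$ is a $2$-cocycle of weight $j$, and by \eqref{koszul} it is a coboundary. So there is $f_j\in U_j$ with $\mu'-f_j\cdot\mu\in\Fil^{j+2}$.

Repeat this argument. The composites $\cdots f_{j+2}f_j$ converge to some $f\in U_j$, and \eqref{gauge} shows that $f\cdot\mu=\mu'$. This proves (2). If $b(\mu,\mu')$ is alternating, Step 2 provides $f\in U_2$ with $b(f\cdot\mu,\mu')=0$. So (3) follows from (2).
\end{proof}

Since $V$ is free, $\QF(V)$ is the quotient of $\Bil(V)$ by the alternating forms. Thus $X_2(F)$ is a $\QF(V)$-torsor.

\begin{proof}[Proof of Theorem \ref{strict}]
Only the last assertion remains. In \cite{jw}, a form $\beta$ with matrix $(v_{ij})$ acts by $\beta\mu=\mu\circ\prod(1+v_{ij}Q_i\wedge Q_j)$. The Bockstein operations $Q_i$ lie in $\Fil^1$, and their symbols are dual to the basis of $V$, up to sign. Hence $b(\mu,\beta\mu)=\pm\beta$. By Theorem \ref{prod}, the $\Bil(V)$-orbit of $\mu$ meets every $U_4$-orbit in exactly one point. As $U_4$ acts freely, the assertion follows.
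\end{proof}

\section{Classification of $A_\infty$-structures}\label{coherent}

Theorem \ref{main} is a consequence of the next proposition, which we will also apply over the sphere. In the situation of \S\ref{obstruction}, let $Y_m(\mu)$ be the image of $\pi_0N_{m+1}\to\pi_0N_m$, and let $Y_\infty(\mu)=\pi_0N_\infty$. Note that $Y_2(\mu)$ is a point.

\begin{prop}\label{tower}
Suppose that $H^{s,t}=0$ whenever $s\geq2$ and $s+t$ is odd. Then for $m\geq3$ the map $Y_m(\mu)\to Y_{m-1}(\mu)$ is surjective, and its fibres are naturally torsors under $H^{m,m-2}$. Moreover, $Y_\infty(\mu)=\lim Y_m(\mu)$.
\end{prop}

\begin{proof}
We first show that $\pi_1N_{m+1}\to\pi_1N_m$ is trivial, for every $m\geq1$ and every base point. This is clear for $m=1$. Let $m\geq2$, and let $\gamma\in\pi_1N_m$ lift to $N_{m+1}$. By induction, $\gamma$ is trivial in $N_{m-1}$, so it comes from some $c\in\pi_1\Phi_m=C^{m,m-1}$. Since $\gamma$ lifts, (O3) gives $\delta c=0$. As $H^{m,m-1}=0$, the class $c$ is the coboundary of an element of $C^{m-1,m-1}=\pi_2\Phi_{m-1}$. By (O3) again, $c$ lies in the image of $\pi_2N_{m-1}$. Hence $\gamma$ is trivial.

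Now let $m\geq3$, and let $a\in N_{m-1}$ be a point which lifts to $N_m$. The fibre of $\pi_0N_m\to\pi_0N_{m-1}$ over $a$ is the set of orbits of $\pi_1(N_{m-1},a)$ on $\pi_0\Phi_m$. By the first paragraph, $\pi_1(N_{m-1},a)$ is the image of $\pi_1\Phi_{m-1}=C^{m-1,m-2}$. By (O1) and (O3), the fibre is therefore a torsor under $C^{m,m-2}/\delta C^{m-1,m-2}$.

The extendable elements of this fibre are the zeros of $o$. By (O2) and the vanishing of $H^{m+1,m-2}$, such zeros exist, and they form a torsor under $H^{m,m-2}$.

Finally, the $\lim^1$ of the groups $\pi_1N_m$ is trivial by the first paragraph. Hence $\pi_0N_\infty=\lim\pi_0N_m=\lim Y_m(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $m=2$ was settled in Section \ref{products}. Let $\mu$ be a product and $3\leq m\leq\infty$. The fibre of $X_m(F)\to X_2(F)$ over the class of $\mu$ is the quotient of $Y_m(\mu)$ by the stabilizer of $\mu$ in $U_2$. This stabilizer is trivial by Theorem \ref{prod}.

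Now apply Proposition \ref{tower} and Corollary \ref{hh}. The resulting action of $\Form^m(V)$ does not depend on the representative $\mu$, because $U_2$ acts trivially on symbols.
\end{proof}

\section{Classification over the sphere}\label{absolute}

From now on, $\wedge$ denotes the smash product over $\sph$, and $K_*X=\pi_*(K\wedge X)$. Let $(R,G)$ be of type (a) or (b) as in \S\ref{lt}. Let $K=R/\mm$ carry an $R$-product $\mu$, and denote its unit by $\iota\colon R\to K$. The group $G$ acts on the tower of the sets $X_m(K)$ by restriction of scalars.

We deduce Theorem \ref{sphere} from two propositions, whose proofs follow afterwards.

\begin{prop}\label{descent}
\leavevmode
\begin{enumerate}
\item For $2\leq m\leq\infty$, restriction of scalars is a bijection from the set $Y_m(\mu)$ formed over $R$ to the set $Y_m(\mu)$ formed over $\sph$.
\item Let $R'$ have the same type and height as $R$, and let $K'=R'/\mm'$ be an $R'$-ring. Let $f\colon K'\to K$ be an isomorphism of ring spectra. Up to homotopy there is a unique $E_\infty$-equivalence $g\colon R'\to R$, lying in $G$ in case (b), such that $f\iota'=\iota g$. The map $f$ underlies a unique isomorphism of $R'$-rings $K'\to g^*K$.
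\end{enumerate}
\end{prop}

\begin{prop}\label{realize}
Let $K$ be a ring spectrum of height $0<n<\infty$ with $K_*\cong k[u^{\pm1}]$, where $k$ is a finite field and $|u|=2$. Then there is a formal group $\Gamma$ of height $n$ over $k$ such that $K$ is isomorphic, as a ring spectrum, to $E(k,\Gamma)/\mm$ with some $E(k,\Gamma)$-product.
\end{prop}

\begin{proof}[Proof of Theorem \ref{sphere}]
The map is well defined, since restriction along an $E_\infty$-equivalence does not change the underlying $A_m$-ring spectrum. It is surjective by Propositions \ref{realize} and \ref{descent}(1).

For injectivity, suppose that extendable $A_m$-structures $a'$ over $R'$ and $a$ over $R$ become equivalent over $\sph$, through a map $f$. Apply Proposition \ref{descent}(2). Replace $a$ by $g^*a$, and transport $a'$ along the lift of $f$. We may then assume that $R'=R$, that both structures have the same product $\mu$, and that $f$ is the identity. So $a$ and $a'$ are homotopic over $\sph$. By Proposition \ref{descent}(1), they are homotopic over $R$.

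Finally, $f\mapsto g$ maps the automorphism group of the ring spectrum $K$ onto the stabilizer of its class in $X_2(K)$. Its kernel consists of automorphisms of the $R$-ring $K$, and so it is trivial by Theorem \ref{prod}.
\end{proof}

The argument for injectivity applies equally in case (b), and gives the following.

\begin{cor}\label{kn}
Two $A_\infty$-structures on $K(n)$ over $\widehat E(n)$ are equivalent over $\sph$ if and only if their classes in $X_\infty(K(n))$ lie in the same orbit of $1+p\Z_p$.
\end{cor}

We turn to Proposition \ref{descent}. Let $B=K_*R=K_*\otimes_{R_*}\pi_*(R\wedge R)$. By (L1), the multiplication map $B\to K_*$ is a localization at a family of idempotents. In particular, it is flat and surjective.

\begin{lem}\label{linear}
Let $X$ be an $R$-module. Then $\pi_*(K\wedge_RX)=K_*\otimes_BK_*X$. Every map of spectra $X\to K$ which is $R$-linear up to homotopy comes from a unique map in $\DR$. The map $K_R^*(X\wedge_RX)\to K^*(X\wedge X)$ is injective.
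\end{lem}

\begin{proof}
By flatness, $K_*\otimes_BK_*X\to\pi_*(K\wedge_RX)$ is a map of homology theories on $\DR$. It is an isomorphism for $X=R$, and hence for all $X$.

As $K_*$ is a graded field, $K$-cohomology is dual to $K$-homology, both over $R$ and over $\sph$. Hence
\[
K_R^*(X)=\Hom_B(K_*X,K_*)\subseteq\Hom_{K_*}(K_*X,K_*)=K^*(X).
\]
The functional of a map which is $R$-linear up to homotopy is $B$-linear. This proves the second claim.

For the third, it suffices to see that both of the maps
\[
K\wedge X\wedge X\to(K\wedge_RX)\wedge X\to(K\wedge_RX)\wedge_RX
\]
are surjective on homotopy groups. The first is so because $K\wedge X\to K\wedge_RX$ is a split surjection of $K$-modules. The second is a sum of suspensions of this last map, because $K\wedge_RX$ is a free $K$-module in $\DR$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
(1) Put $D=\pi_*(K\wedge K^\op)$ and $D'=\pi_*(K\wedge_RK^\op)$. The image of $B$ in $D$ is central, since it is the image of $\pi_*(R\wedge R)$. By Lemma \ref{linear}, $D\to D'$ is thus a localization at central idempotents.

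The groups $\pi_*K^{\wedge(s+2)}$ form a free $D$-resolution $P$ of $K_*$, and the Hochschild complex over $\sph$ is $\Hom_D(P,K_*)$. Smash powers over $R$ give a free $D'$-resolution $P'$ with the analogous property. By flatness, $D'\otimes_DP\to P'$ is a map of free resolutions of $K_*$, and so it is a chain homotopy equivalence.

Restriction of scalars is therefore an isomorphism on the groups $H^{s,t}$. By Corollary \ref{hh}, Proposition \ref{tower} applies over $\sph$ as well as over $R$. The map between the two towers is equivariant for isomorphisms of the acting groups. It is bijective by induction on $m$ and passage to the limit.

(2) A map $R'\to K$ is determined by its functional $K_*R'\to K_*$. Since $f\iota'$ is a central map of ring spectra, its functional is a ring homomorphism. By (L1), this homomorphism amounts to a map $R'_*/\mm'\to K_*$, here the isomorphism $f_*$, together with a strict isomorphism of formal group laws.

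By \S\ref{lt}, such a datum is the functional of $\iota g$ for exactly one $g$. Hence $f\iota'=\iota g$. As $f$ is multiplicative, it is $R'$-linear up to homotopy as a map to $g^*K$. By Lemma \ref{linear}, it comes from a unique map in $\mathscr D_{R'}$, and that map is multiplicative.
\end{proof}

It remains to prove Proposition \ref{realize}. The main point is that the Morava $E$-homology of $K$ is commutative, even when $K$ is not.

\begin{lem}\label{etale}
Let $K$ be as in Proposition \ref{realize}. Then $A=(E_n)_*K$ is commutative, and $A_0$ is a countable union of finite products of finite fields.
\end{lem}

\begin{proof}
The spectrum $K$ is a retract of a finite wedge of even suspensions of $E_n/\mm$. By (L2), $A$ is an even, discrete $\GG$-module killed by $\mm$. Moreover, $A^\GG=K_*$, and $H^1(U,A)=0$ for every open subgroup $U$. Since $A$ has a central unit of degree $2$, it suffices to consider $A_0$.

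Let $S\subseteq\GG$ be the pro-$p$ group of strict automorphisms. The graded field $(E_n)_*/\mm$ is a Galois extension of $\F_p[v_n^{\pm1}]$ with group $\GG/S$. Galois descent gives
\[
A^S=(E_n)_*/\mm\otimes_{\F_p[v_n^{\pm1}]}K_*.
\]
The first factor is central in $A$. So $A^S$ is commutative and \'etale over $K_*$, and $A_0^S$ is a finite product of finite fields.

We claim that an element $a\in A_0$ is central, provided that
\begin{itemize}
\item $a$ commutes with $A_0^S$;
\item $sa-a$ is central for all $s\in S$;
\item $a^r-a$ is central for some power $r>1$ of $p$.
\end{itemize}
Indeed, the operator $d=[a,-]$ then kills $A_0^S$, commutes with $S$ and satisfies $d^r=d$. Let $J$ be the augmentation ideal of $\F_p[S]$. Every $y\in A_0$ is killed by some $J^i$, because $S$ is pro-$p$. Then $J^{i-1}y\subseteq A_0^S$, so $J^{i-1}dy=0$. Thus $d$ is locally nilpotent, and $d^r=d$ forces $d=0$.

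The claim shows at once that $A_0^S$ is central. Choose open normal subgroups $S=S_0\supset S_1\supset\cdots$ with trivial intersection, such that $S_i/S_{i+1}$ has order $p$ and is central in $S/S_{i+1}$. Assume that $A_0^{S_i}$ is central in $A_0$ and is a finite product of finite fields.

Let $\chi\colon S_i\to\F_p$ be a homomorphism with kernel $S_{i+1}$. As $H^1(S_i,A_0)=0$, there is $a\in A_0$ with $ta=a+\chi(t)$ for all $t\in S_i$. Then $c=a^p-a$ is $S_i$-invariant. So is $sa-a$ for every $s\in S$, because $\chi$ is invariant under conjugation. By the claim, $a$ is central.

The element $a$ generates $A_0^{S_{i+1}}$ over $A_0^{S_i}$. To see this, take $t$ with $\chi(t)=1$ and put $\Delta=t-1$, so that $\Delta^p=0$ on $A_0^{S_{i+1}}$. If $\Delta^{j+1}y=0$ with $j<p$, then $\Delta^jy\in A_0^{S_i}$, and $y-a^j\Delta^jy/j!$ is killed by $\Delta^j$. Now use induction on $j$.

Hence $A_0^{S_{i+1}}$ is central, and it is a quotient of the \'etale algebra $A_0^{S_i}[z]/(z^p-z-c)$. This completes the induction on $i$. The lemma follows, since $A_0=\bigcup_iA_0^{S_i}$.
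\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}]
\emph{Step 1: the formal group.} The map $K\to E_n\wedge K$ is a split injection of right $K$-modules. So for $T=MU$, or for $T$ of type (a), we have an injective ring homomorphism
\[
T_*K\longrightarrow\pi_*(T\wedge E_n\wedge K)=T_*E_n\otimes_{(E_n)_*}(E_n)_*K.
\]
By Lemma \ref{etale}, $T_*K$ is commutative. If $T$ is of type (a) and has height $n$, then (L1) shows in addition that $T_0K$ is a countable union of finite products of finite fields.

The Atiyah--Hirzebruch spectral sequence for $MU_*K=K_*MU$ collapses, and its associated graded ring is polynomial over $K_*$. Being commutative, $MU_*K$ is itself polynomial over $K_*$. Choose a $K_*$-algebra map $MU_*K\to K_*$.

The composite $MU_*\to MU_*K\to K_*$ defines a formal group $\Gamma$ over $k$. It has height $n$, because $p,v_1,\ldots,v_{n-1}$ act trivially and $v_n$ acts invertibly on $MU_*K(n)$. Let $E=E(k,\Gamma)$, oriented so as to lift this formal group law. Since $E_*K=E_*\otimes_{MU_*}MU_*K$, we obtain a ring homomorphism $\rho\colon E_*K\to K_*$. It is the identity on $K_*$ and reduction modulo $\mm$ on $E_*$.

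\emph{Step 2: the $E$-product.} Consider the $E$-ring $M=E\wedge K$. By Step 1, the kernel of $\rho$ is generated by elements $1-e_i$, where $e_1,e_2,\ldots\in M_0$ are idempotents with $e_ie_{i+1}=e_{i+1}$.

Let $l$ and $r$ denote left and right multiplication by $e_i$, as self-maps of $M$ in $\mathscr D_E$. They are commuting idempotents which agree on homotopy groups. So $l(1-r)$ and $r(1-l)$ are idempotents which vanish on homotopy groups, and hence they are zero. Thus $l=r$, and we write $e_i$ for this map.

Let $M'$ be the telescope of the maps $e_1,e_2,\ldots$, with its canonical map $\pi\colon M\to M'$. Then $\pi e_i=\pi$ for all $i$, and $\pi$ induces $\rho$ on homotopy groups. The homotopy groups of $M'$ are finite, so $M'$ is its own double Brown--Comenetz dual. Consequently $\mathscr D_E(-,M')$ takes telescopes to inverse limits.

It follows that composition with $\pi^{\wedge s}$ identifies $\mathscr D_E(M'^{\wedge s},M')$ with the set of maps $M^{\wedge s}\to M'$ which are invariant under all $e_i^{\wedge s}$. Here the smash powers are taken over $E$. The map $\pi\mu_M$ is invariant. So there is a unique $\mu'$ with $\mu'(\pi\wedge_E\pi)=\pi\mu_M$. Uniqueness for $s=3$ and $s=1$ shows that $\mu'$ is associative and unital.

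Thus $M'$ is an $E$-ring with coefficients $E_*/\mm$. The composite $K\to M\to M'$ is a map of ring spectra and an isomorphism on homotopy groups.
\end{proof}

\section{Examples}\label{examples}

\subsection{Products on $K_n$ over $E_n$}
Let $k=\F_{p^n}$. The module $V$ is free of rank $n$ on generators of degree $1$. By Theorem \ref{prod}, there are $|k|^{n(n+1)/2}$ equivalence classes of products. Each of them has $|U_2|=|k|^{2^{n-1}-1}$ elements. The total number exceeds $|\Bil(V)|=|k|^{n^2}$ exactly when $n\geq4$.

For an explicit example with $n\geq4$, take $f=1+u^2Q_0Q_1Q_2Q_3$, a non-trivial element of $U_4$. Then $f\cdot\mu$ is a product different from $\mu$, but $b(\mu,f\cdot\mu)=0$. So it is not of the form $\beta\mu$. By \eqref{gauge}, the difference $f\cdot\mu-\mu$ involves several terms of weight $4$, whose contributions to the associator cancel. The proofs of \cite[Thm.~3.9]{a08} and \cite[Lemma~4.3]{jw} overlook this possibility.

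\subsection{Products on $K_n$ over the sphere}

\begin{proof}[Proof of Corollary \ref{triples}]
Let $R=E(k,\Gamma)$. Let $d(\mu,\mu')\in\QF(V)$ be the quadratic form of $b(\mu,\mu')$. The switch map acts on $V\otimes V$ by $v\otimes w\mapsto-w\otimes v$, so $d(\mu^\op,\mu'^\op)=-d(\mu,\mu')$. Therefore $q_\mu=d(\mu^\op,\mu)$ satisfies
\[
q_{\mu'}=q_\mu+2d(\mu,\mu').
\]
For $p$ odd, $\mu\mapsto q_\mu$ is thus an $\Aut(k,\Gamma)$-equivariant bijection $X_2(K)\to\QF(V)$. The group $\QF(V)$ consists of the quadratic forms $\mm_0/\mm_0^2\to\pi_2K$, and $\pi_2K$ is the dual of the Lie algebra of $\Gamma$. Now apply Theorem \ref{sphere} with $m=2$.
\end{proof}

It is also asked in \cite{jw} whether inequivalent $E_n$-products remain inequivalent over $\sph$. In general they do not. For $p$ odd, the element $-1\in\Z_p^\times\subseteq\GG$ acts trivially on $\pi_0E_n$ and by $-1$ on $\pi_2E_n$. So the products with invariants $q$ and $-q$ are equivalent over $\sph$.

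At every prime, Theorem \ref{sphere} gives the strict classification as well. The $\sph$-products on $K_n$ which are equivalent to $\mu$ correspond to the cosets of the stabilizer of $[\mu]\in X_2(K_n)$ in the group of unital self-equivalences of the spectrum $K_n$.

\subsection{$A_\infty$-structures on Morava $K$-theories}

\begin{proof}[Proof of Theorem \ref{count}]
Let $(R,G)$ be of type (a) or (b), and write $X_m=X_m(K)$. By Theorem \ref{sphere} and Corollary \ref{kn}, it suffices to count the orbits of $G$ on $X_\infty=\lim X_m$. The sets $X_m$ are finite for $m<\infty$. By naturality, $g(x+c)=gx+gc$ for $g\in G$, $x\in X_m$ and $c\in\Form^m(V)$.

(1) The group $G$ is compact and $p$-adic analytic. So it has an open pro-$p$ subgroup of finite rank $d$, in which every subgroup of finite index is open \cite[Thm.~1.17 and Cor.~8.34]{ddms}. We may choose such a subgroup $G_0$ which acts trivially on $V$ and on $K_*$, and hence on all $\Form^m(V)$.

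Let $x\in X_{m-1}$. Its stabilizer $H$ in $G_0$ is open, so it is topologically generated by at most $d$ elements. The action of $H$ on the fibre over $x$ commutes with translations. It is therefore given by a homomorphism $H\to\Form^m(V)$, whose kernel is open. The target is an $\F_p$-vector space, so the image has at most $p^d$ elements. Consequently, every $G$-orbit meets the fibre in at most $C=[G:G_0]\,p^d$ points. The bound $C$ is independent of $m$ and $x$.

On the other hand, the order of $\Form^m(V)$ is unbounded when $n\geq2$. For $K_n$, its dimension over $k$ is $\binom{m+n-1}{n-1}$. For $K(n)$, let $q_i$ correspond to $v_i$. The monomial $q_0^{m-b}q_1^b$ admits a non-zero coefficient exactly when $m+(p-1)b\equiv1\bmod p^n-1$. If $m\equiv1\bmod p^n-1$, this holds for every multiple $b\leq m$ of $p^n-1$.

Thus for infinitely many $m$, every point of $X_{m-1}/G$ has at least two preimages in $X_m/G$. So $\lim(X_m/G)$ has cardinality $2^{\aleph_0}$. The map $X_\infty/G\to\lim(X_m/G)$ is surjective, since representatives can be lifted one stage at a time. This proves (1).

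(2) Let $n=1$ and let $p$ be odd. Let $W\subseteq\Z_p^\times$ be the group of $(p-1)$-st roots of unity, which is central in $G$. An element $\zeta\in W$ acts on $\Form^m(V)\cong\pi_{2m-2}K$ by $\zeta^{\pm(m-1)}$.

An affine action of a group of order prime to $p$ on an $\F_p$-vector space has a fixed point. Hence there is a $W$-fixed point $(x_m)\in X_\infty$. If $m\not\equiv1\bmod p-1$, then $x_m$ is the only $W$-fixed point over $x_{m-1}$. For each such $m$, there is thus a point of $X_\infty$ whose image is $W$-fixed in $X_{m-1}$ but not in $X_m$. As $W$ is central, the integer $m$ is an invariant of the $G$-orbit of this point. So there are infinitely many orbits.
\end{proof}

\begin{rem}\label{conflict}
The conflict with \cite{a11} can be seen at a finite stage. Let $p$ be odd and $n\geq2$. The group $1+p\Z_p$ is procyclic and acts trivially on the forms for $K(n)$. So each of its orbits meets a fibre of $X_m\to X_{m-1}$ in at most $p$ points. For $m=p^n$, the fibres have at least $p^2$ points, because the forms $v_nq_0^{p^n}$ and $v_n^pq_0q_1^{p^n-1}$ are linearly independent.

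Our obstruction groups agree with those computed in \cite[\S3]{a11}. The uniqueness claimed there would require the automorphisms of the ring spectrum $K(n)$ to remove all these obstructions. By Proposition \ref{descent} and Theorem \ref{prod}, those automorphisms form a subgroup of $1+p\Z_p$. We have not tried to locate the step that fails in the subsequent argument with Postnikov towers in \cite{a11}.

For $K(1)$, the groups $\Form^m(V)$ have order at most $p$, and our count gives no contradiction. By Corollary \ref{kn}, uniqueness in that case would require $1+p\Z_p$ to act transitively on $X_\infty(K(1))$. We have not determined whether it does.
\end{rem}

\begin{thebibliography}{99}

\bibitem{a08} V. Angeltveit, \emph{Topological Hochschild homology and cohomology of $A_\infty$ ring spectra}, Geom. Topol. \textbf{12} (2008), 987--1032.

\bibitem{a11} V. Angeltveit, \emph{Uniqueness of Morava $K$-theory}, Compos. Math. \textbf{147} (2011), 633--648; arXiv:0810.5032.

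\bibitem{ddms} J. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{gh} P. Goerss and M. Hopkins, \emph{Moduli spaces of commutative ring spectra}, in: Structured ring spectra, London Math. Soc. Lecture Note Ser. \textbf{315} (2004), 151--200.

\bibitem{hw} J. Hahn and D. Wilson, \emph{Quotients of even rings}, arXiv:1809.04723.

\bibitem{hs} M. Hopkins and J. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998), 1--49.

\bibitem{hov} M. Hovey, \emph{Operations and co-operations in Morava $E$-theory}, Homology Homotopy Appl. \textbf{6} (2004), 201--236.

\bibitem{jw} A. Jeanneret and S. W\"uthrich, \emph{Quadratic forms classify products on quotient ring spectra}, arXiv:1004.0964. Numbering refers to the version of 2010.

\bibitem{laz} A. Lazarev, \emph{Hochschild cohomology and moduli spaces of strongly homotopy associative algebras}, Homology Homotopy Appl. \textbf{5} (2003), 73--100.

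\bibitem{ha} J. Lurie, \emph{Higher algebra}, September 2017.

\bibitem{rav} D. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem{rob} A. Robinson, \emph{Obstruction theory and the strict associativity of Morava $K$-theories}, in: Advances in homotopy theory, London Math. Soc. Lecture Note Ser. \textbf{139} (1989), 143--152.

\bibitem{rog} J. Rognes, \emph{Galois extensions of structured ring spectra}, Mem. Amer. Math. Soc. \textbf{192} (2008), no.~898.

\bibitem{str} N. Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2569--2606.

\bibitem{wil} S. V. Willumsgaard, \emph{Obstructions for associativity in stable homotopy theory}, arXiv:2605.11390.

\end{thebibliography}

\end{document}
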